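# A short proof of the $e^{\sqrt{(2+o(1))n}}$ bound for acyclic unique sink orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen and Zwick recently showed that the sink of an acyclic unique sink orientation of the $n$-cube can be found with an expected number of $\exp(\sqrt{2n}+O(n^{1/4}\log n))$ vertex queries. We give a short, self-contained proof. A four-step procedure turns any sink-finding algorithm for dimension $m$ into one for dimension $d\ge m$, and multiplies its cost by at most $3d^2e^{(d-m)/\sqrt{2m}}$. Applying this reduction repeatedly proves the theorem, with the slightly smaller error term $O(n^{1/4}\sqrt{\log n})$.

## 1. Introduction

An *acyclic unique sink orientation* (AUSO) is an orientation of the edges of the cube $\{0,1\}^n$ that has no directed cycle and in which every face has exactly one sink [SW01]. A *query* at a vertex reveals the orientations of the edges at that vertex. The task is to find the sink of the whole cube.

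### Previous results

Gärtner [G02] adapted the Random-Facet algorithm of Kalai [K92] and of Matoušek, Sharir and Welzl [MSW96] to AUSOs. It makes at most $e^{2\sqrt n}$ queries in expectation. The best known bound is due to Hansen and Zwick [HZ26, Theorem 6.7]:

$$
\exp\Big(\sqrt{2n}+(2n)^{1/4}\ln n+O(n^{1/4}/\ln n)\Big). \tag{1}
$$

They also give a variant with a shorter analysis and the bound $\exp(\sqrt{2n}+O(n^{1/4}\ln n))$ [HZ26, Theorem 7.4]. We know of no other proof.

### What is new

We give a simpler algorithm, with a simpler analysis, that achieves the following bound.

**Theorem 1.** *Let $n\ge3$ and $\ell=\lceil\ln n\rceil$. There is a randomized algorithm that, started at any vertex of any $n$-dimensional AUSO, always finds the sink, and whose expected number of queries is at most*

$$
\exp\Big(\sqrt{2n}+14\,n^{1/4}\sqrt{\ell}+2\ell^2\Big).
$$

*It uses polynomial space, and its running time is within a polynomial factor of its number of queries.*

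The error term is $o(n^{1/4}\ln n)$, so Theorem 1 gives (1) in full, including its second-order term.

As in [HZ26], the gain over Random-Facet comes from choosing a random facet among many *pairs of opposite facets*, all reachable from the current vertex. The chosen facet then contains the sink with probability $1/2$. The difficulty is to find such pairs.

Hansen and Zwick make finding pairs the goal of their recursion. Each call reports its discoveries to all its ancestors, and a call that meets its target aborts all calls below it. Their analysis must show that a call with one target behaves like a call with a smaller, unknown target. It leads to a three-term recurrence with a varying threshold. They bound its solution by the product of the solutions of two other recurrences, and estimate each of these separately.

Our observation is that an ordinary sink-finder already finds the pairs. An outgoing edge at the sink of a face must point in a direction that the face does not use. So by growing a face one direction at a time, we obtain $m$ reachable edges in $m$ distinct directions. Their endpoints lie in $m$ pairs of opposite facets, and only faces of dimension less than $m$ have been solved.

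This gives a black-box reduction between dimensions (Proposition 2). Every call runs to completion and returns a sink, calls share no state, and $m$ stays fixed throughout the recursion. The analysis is one short induction. The reduction loses a polynomial factor, which is harmless because we apply it fewer than $n^{1/4}$ times.

### Ideas taken from earlier work

- Ranking facets by their sinks is the standard Random-Facet argument [K92, MSW96, G02].
- Enlarging the pool before making a random choice goes back to [K92, G95, HZ15]. The use of opposite pairs is from [HZ26].
- We measure progress by the size of Welzl's *reachmap*, studied by Gärtner and Thomas [GT16]. They also grow a face along outgoing directions, in a deterministic exponential algorithm.
- The elementary inequality (4) below, and the use of fourth powers as thresholds, are from [HZ26, Section 7]. Our smaller error term comes only from rescaling those thresholds.

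No result from these papers is assumed.

## 2. Notation

Write $x\oplus j$ for the vertex $x$ with coordinate $j$ flipped. The edge $\{x,x\oplus j\}$ has *direction* $j$. Let $\operatorname{out}(x)$ be the set of directions of the edges leaving $x$; this is what a query at $x$ returns.

For a set $D$ of directions, the *face* $F(x,D)$ consists of the vertices that agree with $x$ outside $D$. The sink of a face $C$ is denoted by $s(C)$. Thus $s(F(x,D))$ is the unique $u\in F(x,D)$ with $\operatorname{out}(u)\cap D=\emptyset$.

If we follow outgoing edges inside a face $C$, then by acyclicity we never repeat a vertex, and we can stop only at $s(C)$. Hence:

> **(P)** From every vertex of a face $C$ there is a directed path inside $C$ to $s(C)$.

A *solver* is a possibly randomized procedure $A(x,D)$ that always returns the sink of $F(x,D)$. We require that it has queried the vertex $u$ it returns, so the caller also receives $\operatorname{out}(u)$.

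Let $T_A(d)$ be the worst-case expected number of queries made by $A(x,D)$, over all AUSOs, all $x$, and all $D$ with $|D|\le d$. Repeated queries are counted each time. Following outgoing edges as in (P) gives a solver, called Walk, with $T_{\rm Walk}(d)\le 2^d$.

## 3. The reduction

**Proposition 2.** *For every solver $A$ and every integer $m\ge1$, the procedure $B$ below is a solver, and*

$$
T_B(d)\le 3d^2\,e^{(d-m)/\sqrt{2m}}\;T_A(m)\qquad\text{for all } d\ge m.
$$

> **Procedure $B(x,D)$**
>
> 1. For $r=1,\dots,m$:
>    - let $u_r=A(x,\{j_1,\dots,j_{r-1}\})$;
>    - if $\operatorname{out}(u_r)\cap D=\emptyset$, return $u_r$;
>    - otherwise let $j_r=\min(\operatorname{out}(u_r)\cap D)$.
> 2. Choose $(v,j)$ uniformly among the $2m$ pairs $(u_r,j_r)$ and $(u_r\oplus j_r,\,j_r)$, where $1\le r\le m$.
> 3. Let $y=B(v,\,D\setminus\{j\})$.
> 4. If $j\notin\operatorname{out}(y)$, return $y$. Otherwise return $B(y\oplus j,\,D\setminus\{j\})$.

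### Correctness

We use induction on $|D|$. Let $C=F(x,D)$. Every $j_r$ lies in $D$, so every $u_r$ lies in $C$. A vertex returned in Step 1 is therefore $s(C)$. This covers the case $D=\emptyset$.

If the call passes Step 1, then $y$ is the sink of one of the two facets of $C$ obtained by fixing coordinate $j$. If that facet contains $s(C)$, then $y=s(C)$ and Step 4 returns it. Otherwise $y$ has an outgoing edge in $C$, necessarily in direction $j$. Step 4 then returns the sink of the opposite facet, which is $s(C)$.

### Progress

Let $R(x,D)$ be the set of directions that occur on directed paths starting at $x$ and staying inside $F(x,D)$. The *reach* of the call $B(x,D)$ is $|R(x,D)|$. It is at most $|D|$, and it is used only in the analysis.

Say that a call *branches* if it gets to Step 2. Since sinks are unique, the outcome of Step 1 does not depend on the random choices of $A$.

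**Lemma 3.** *Suppose that a call $B(x,D)$ of reach at most $k$ branches. Then:*

*(a) $k\ge m$, and the call in Step 3 has reach at most $k-1$.*

*(b) Exactly $m$ of the $2m$ choices in Step 2 lead to a call in Step 4. They can be numbered $1,\dots,m$ so that, for choice $i$, that call has reach at most $k-i$.*

*Proof.* Put $C=F(x,D)$ and $R=R(x,D)$.

(a) The vertex $u_r$ is the sink of $F(x,\{j_1,\dots,j_{r-1}\})$ and has an outgoing edge in direction $j_r$. So $j_1,\dots,j_m$ are distinct. By (P), each edge $u_r\to u_r\oplus j_r$ can be reached from $x$ inside $C$. Hence $j_1,\dots,j_m\in R$, and $k\ge m$. It also follows that $v$ can be reached from $x$ inside $C$, so $R(v,D\setminus\{j\})\subseteq R\setminus\{j\}$.

(b) The $2m$ choices correspond to the $2m$ facets of $C$ obtained by fixing one of $j_1,\dots,j_m$ to $0$ or $1$. A call is made in Step 4 exactly when the chosen facet misses $s(C)$. This holds for exactly one facet in each opposite pair.

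By acyclicity, there is a real function $t$ on the vertices that strictly increases along every directed edge. Number the $m$ facets that miss $s(C)$ as $W_1,\dots,W_m$, so that

$$
t(s(W_1))\le\dots\le t(s(W_m)).
$$

Let $f_h\in\{j_1,\dots,j_m\}$ be the coordinate fixed to obtain $W_h$. By (P), the maximum of $t$ on $W_h$ is $t(s(W_h))$.

Suppose that $W_i$ is chosen. Then $y=s(W_i)$, and the call in Step 4 starts at $z=y\oplus j$, where $t(z)>t(y)$. So no directed path from $z$ meets $W_1\cup\dots\cup W_i$. Every edge of $C$ in direction $f_h$ has an endpoint in $W_h$. Therefore no directed path from $z$ inside $C$ uses any of the directions $f_1,\dots,f_i$.

Finally, $z$ can be reached from $x$ inside $C$, by way of $v$ and $y$. Hence

$$
R(z,D\setminus\{j\})\subseteq R\setminus\{f_1,\dots,f_i\},
$$

and the right side has at most $k-i$ elements. ∎

### Proof of Proposition 2

Put $\delta=1/\sqrt{2m}$. We claim that a call of reach at most $k$ generates, in expectation, at most

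$$
b(k)=k\,e^{\delta(k-m)} \tag{2}
$$

branching calls of $B$, counting itself and all its descendants.

We use induction on $k\ge0$. A call that does not branch generates none, and by Lemma 3(a) this covers all $k<m$. For a call that branches, Lemma 3 and the induction hypothesis bound the expectation by

$$
1+b(k-1)+\frac1{2m}\sum_{i=1}^m b(k-i)
\;\le\;
1+(k-1)\,e^{\delta(k-m)}\left(e^{-\delta}+\frac{\delta^2}{e^\delta-1}\right). \tag{3}
$$

Here we used $k-i\le k-1$, $\frac1{2m}=\delta^2$, and $\sum_{i\ge1}e^{-i\delta}=1/(e^\delta-1)$. The expression in large parentheses is at most $1$, because

$$
\delta^2\le e^\delta+e^{-\delta}-2=(e^\delta-1)(1-e^{-\delta}). \tag{4}
$$

Since $k\ge m$, we also have $1\le e^{\delta(k-m)}$. So the right side of (3) is at most $b(k)$, which proves the claim.

Now let $|D|\le d$, where $d\ge m$. Only branching calls have children, and each has at most two. The expected total number of calls of $B$ is therefore at most

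$$
1+2b(d)\le 3d\,e^{\delta(d-m)}.
$$

Each call runs $A$ at most $m\le d$ times, on faces of dimension less than $m$, and makes no other queries itself. The inputs to these runs are determined by the choices made in Step 2. Conditioned on all those choices, each run makes at most $T_A(m)$ queries in expectation. Multiplying the three bounds proves the proposition. ∎

## 4. Proof of Theorem 1

Let $a_i=2\ell^2i^4$, and let $q\ge0$ be the largest integer with $a_q\le n$. Put $d_i=\min(a_i,n)$, so that $d_i=a_i$ for $i\le q$, and $d_{q+1}=n$.

Let $A_1$ be Walk. For $i=1,\dots,q$, let $A_{i+1}$ be the solver that Proposition 2 builds from $A_i$ with $m=a_i$. Our algorithm is $A_{q+1}(x,\{1,\dots,n\})$, where $x$ is the start vertex.

**Queries.** Put $L_i=\ln T_{A_i}(d_i)$. Then $L_1\le a_1=2\ell^2$. Since $n\ge3$, we have $\ln(3n^2)\le3\ell$. For $1\le i\le q$, Proposition 2 therefore gives

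$$
L_{i+1}-L_i
\le 3\ell+\frac{a_{i+1}-a_i}{\sqrt{2a_i}}
=3\ell+\ell\,\frac{4i^3+6i^2+4i+1}{i^2}
\le \ell\,(4i+14).
$$

Summing over $i$ yields

$$
L_{q+1}\le 2\ell q^2+16\ell q+2\ell^2 .
$$

From $a_q\le n$ we get

$$
2\ell q^2=\sqrt{2a_q}\le\sqrt{2n}
\qquad\text{and}\qquad
16\ell q\le 16\,(n/2)^{1/4}\sqrt\ell\le14\,n^{1/4}\sqrt\ell .
$$

This is the stated bound.

**Time and space.** Walk does polynomial work per query. Each call of $A_2,\dots,A_{q+1}$ does polynomial work outside its subcalls. It also causes a query, in the first round of Step 1, before the next call of the same solver begins. So each of these $q\le n$ solvers is called at most once per query.

In a nested call, neither $|D|$ nor the index of the solver increases, and at least one of them decreases. The recursion depth is thus at most $n+q+1$, and the space is polynomial. ∎

**Remark.** Hansen and Zwick state (1) for the number of vertices their algorithm visits, counted with repetition. Like theirs, our algorithm moves only along directed edges or back to vertices it has already seen. Every vertex at which it starts a call, or to which it walks, is queried at that time. So Theorem 1 bounds this measure as well.
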